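\documentclass[11pt]{article}
\usepackage[english]{babel}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newenvironment{proof}{\par\noindent\textbf{Proof}\hspace{1em}}{\hfill$\Box$\par\medskip}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\K}{\mathbb{K}}

\begin{document}

\title{Imbrex Geometries and Moufang Quadrangles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that a thick generalized quadrangle, finite or infinite, is Moufang whenever the group of projectivities of a line is not doubly primitive. It follows that every imbrex geometry of symplectic rank 2 with thick symplecta comes from a Moufang quadrangle, and this completes the classification of imbrex geometries. As an application, we characterize by incidence conditions the Moufang quadrangles having neither regular points nor regular lines, a class which contains the exceptional quadrangles of types $\mathsf{E_6}$, $\mathsf{E_7}$, $\mathsf{E_8}$ and $\mathsf{F_4}$.
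\end{abstract}

\section{Introduction}

Schillewaert and Van Maldeghem \cite{SVM} introduced \emph{imbrex geometries} in order to single out the Hjelmslev-Moufang plane and its relatives among the strong parapolar spaces of diameter 2. Writing $\xi(x,y)$ for the symplecton through two non-collinear points, their axiom reads as follows.

\begin{itemize}
\item[(Imb)] \em If no point of the line $L$ is collinear with the point $x$, then for distinct $y_1,y_2\in L$ the intersection $\xi(x,y_1)\cap\xi(x,y_2)$ is a maximal singular subspace of each of the two symplecta.
\end{itemize}

In symplectic rank at least 3 they obtained a complete list. In symplectic rank 2 they showed that the maximal singular subspaces, called \emph{blocks}, are the lines of a generalized quadrangle. They also found examples with thick symplecta in Hermitian quadrangles and in the exceptional Moufang quadrangles, but they did not classify this case. One might doubt that a classification exists, since the symplecta are allowed to be arbitrary generalized quadrangles, and these admit free constructions. We show that, when the symplecta are thick, the quadrangle of blocks is always Moufang.

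The reason is best expressed in terms of the quadrangle alone. The lines of an imbrex geometry turn each block into a linear space, and perspectivities between opposite blocks are isomorphisms of these linear spaces. The group of projectivities of a block, which is doubly transitive in any thick quadrangle, therefore has the following property.

\begin{itemize}
\item[(Ipr)] \em The stabilizer of a point in the group of projectivities of a block acts imprimitively on the remaining points of that block.
\end{itemize}

Our main result, Theorem~\ref{main}, says that (Ipr) by itself implies the Moufang condition. Equivalently, \emph{in a thick generalized quadrangle that is not Moufang, the groups of projectivities of the lines and of the pencils are doubly primitive}. We assume no finiteness and no collineations.

Recognizing Moufang polygons from their incidence structure is an old theme. Ronan \cite{Ronan} did this for all Moufang hexagons, and many such theorems are known for finite quadrangles \cite[Chapter~5]{FGQ}. For infinite quadrangles there are characterizations by projectivities \cite{BTV} and by configurations \cite{StVM}, \cite[Chapter~6]{hvm} of several classes with regular points or lines. We know of no earlier characterization of this kind that covers the exceptional quadrangles.

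Section~\ref{pre} fixes the notation. In Section~\ref{linear} we prove the main result. We first show that (Ipr) makes every block a linear space with many translations. The key step is that a translation is determined by the image of one point, and this allows us to extend it to the whole quadrangle.

In Section~\ref{class} we classify the imbrex geometries of symplectic rank 2. Outside characteristic 2, those with thick symplecta are exactly the Hermitian and exceptional examples of \cite{SVM}, provided that one allows infinite dimension. In characteristic 2 there are further examples.

In Section~\ref{application} we apply the main result to Property (H), which J.~A.~Thas used to characterize the finite Hermitian quadrangle $H(4,q^2)$. We extend his theorem to infinite quadrangles, where it captures the exceptional Moufang quadrangles as well.

\section{Preliminaries}\label{pre}

Our references are \cite{hvm} for generalized quadrangles and \cite{TW} for their classification in the Moufang case. Maps act on the right.

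\subsection{Generalized quadrangles}

A \emph{generalized quadrangle} $\Delta=(\cP,\cB)$ consists of a set $\cP$ of points and a set $\cB$ of subsets of $\cP$, called \emph{blocks}, with the following properties. Two points lie in at most one block. Every block has at least two points and every point lies in at least two blocks. A point $p$ outside a block $B$ is collinear with exactly one point of $B$, the \emph{projection} of $p$ onto $B$. We regard a point of $B$ as its own projection.

The quadrangle is \emph{thick} if every block has at least three points and every point lies in at least three blocks. If all blocks have at least three points, then $\Delta$ is either thick or a grid. There are no triangles, so the blocks are the maximal sets of pairwise collinear points.

Disjoint blocks are called \emph{opposite}. We constantly use that two blocks which meet a third block in different single points are opposite. A \emph{transversal} of two opposite blocks $X,Y$ is a block meeting both; each point of $X$ lies on exactly one. The \emph{span} $\langle X,Y\rangle$ is the set of blocks meeting all transversals of $X$ and $Y$. Its members are pairwise opposite, and any two of them have the same transversals. The points in which they meet a transversal $C$ form the \emph{trace} of the span on $C$. The span is \emph{regular} if this trace is all of $C$.

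Let $\Delta$ be thick. A \emph{symmetry} about a block $X$ is a collineation fixing every block that meets $X$. These form a group $S_X$, which acts semiregularly on the points outside $X$. It maps a block $Y$ opposite $X$ to members of $\langle X,Y\rangle$.

For distinct blocks $X,W$ through a point $p$, let $U(X,p,W)$ be the group of collineations fixing all points of $X$ and $W$ and all blocks through $p$. Let $i\in X\setminus\{p\}$ and $j\in W\setminus\{p\}$. Then $U(X,p,W)$ acts semiregularly on the common neighbors of $i$ and $j$ other than $p$, or equivalently on the blocks through $i$ other than $X$. We call the group \emph{transitive} if this action is transitive. The groups $U(a,X,b)$, for distinct points $a,b$ of a block $X$, are defined dually. The quadrangle is \emph{Moufang} if all groups of both kinds are transitive. We use the following theorem of Tent \cite{Tent}, whose finite case is due to Thas, Payne and Van Maldeghem \cite{TPV}.

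\begin{theorem}\label{half}
A thick generalized quadrangle in which all groups $U(X,p,W)$ are transitive is Moufang.
\end{theorem}

\subsection{Projectivities}

For opposite blocks $A,B$, projection defines a bijection $[A,B]\colon A\to B$, called a \emph{perspectivity}. We write $[A_1,\dots,A_n]$ for the product $[A_1,A_2]\cdots[A_{n-1},A_n]$ and call it a \emph{projectivity}. In a thick quadrangle any two blocks are related by a projectivity, and the projectivities from a block to itself form a doubly transitive group (Knarr \cite{Knarr}; see also \cite[Section~1.5]{hvm}). Hence (Ipr) does not depend on the chosen block or point.

A \emph{linear structure} on a thick quadrangle is a set $\cL$ of subsets of blocks, called \emph{lines}, satisfying the following axioms.

\begin{itemize}\addtolength{\itemsep}{-0.4\baselineskip}
\item[(LS1)] Two distinct collinear points $p,q$ lie in a unique line, denoted by $pq$.
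\item[(LS2)] Every line has at least three points, and no line is a block.
\item[(LS3)] Perspectivities map lines onto lines.
\end{itemize}

Points on a common line will be called \emph{aligned}. The word \emph{collinear} keeps its meaning of lying in a common block.

\subsection{Imbrex geometries}

A connected point-line geometry $\Gamma=(\cP,\cL)$ is a \emph{strong parapolar space of diameter $2$} if the following hold.

\begin{itemize}\addtolength{\itemsep}{-0.4\baselineskip}
\item[(PPS1)] A point is collinear with none, one or all of the points of a line, and each case occurs.
\item[(PPS2)] The smallest convex subspace $\xi(x,y)$ containing two non-collinear points $x,y$ is a polar space of rank at least 2, whose lines have at least three points.
\end{itemize}

The subspaces $\xi(x,y)$ are the \emph{symplecta}, or \emph{symps}. We call $\Gamma$ an \emph{imbrex geometry} if it also satisfies (Imb). It has \emph{symplectic rank $2$} if all symps are generalized quadrangles. In \cite{SVM} it is further required that chains of singular subspaces be finite. We impose this only in Corollary~\ref{all}. The next lemma is essentially contained in \cite[Section~3]{SVM}; we prove it here without the chain condition.

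\begin{lemma}\label{blocks}
Let $\Gamma=(\cP,\cL)$ be an imbrex geometry of symplectic rank $2$, and let $\cB$ be the set of its maximal singular subspaces. Then $\Delta=(\cP,\cB)$ is a generalized quadrangle. Either $\Gamma$ is the direct product of two linear spaces and its symps are grids, or $\Delta$ and all symps are thick and $\cL$ is a linear structure on $\Delta$.
\end{lemma}

\begin{proof}
For a line $K$, let $K^\perp$ be the set of points collinear with all points of $K$. Two non-collinear points of $K^\perp$ would lie in a symp containing $K$, which is impossible in rank 2. So by (PPS1), $K^\perp$ is the unique maximal singular subspace containing $K$. Hence two blocks share at most one point, and a point $x$ outside the block $K^\perp$ is collinear with at most one of its points.

We show that there is such a point. We may assume that $x$ is collinear with no point of $K$. Take distinct $y_1,y_2\in K$. By (Imb), $\xi(x,y_1)\cap\xi(x,y_2)$ is a line through $x$, and $y_k$ is collinear with a unique point $z_k$ of that line. If $z_1\neq z_2$, then $y_2$ is a common neighbor of the non-collinear points $y_1,z_2$ of $\xi(x,y_1)$. Then $K\subseteq\xi(x,y_1)$, and $x$ is collinear with a point of $K$, a contradiction. So $z_1=z_2\in K^\perp$.

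A point collinear with all points would lie in a symp, by convexity, which is absurd. So every point lies in a symp, and hence in at least two blocks. Thus $\Delta$ is a generalized quadrangle. Every line lies in a symp, and so has at least three points.

Let $x$ be a point of a symp $H$, and choose $y\in H$ not collinear with $x$. Then $H$ contains the projection of $y$ onto every block through $x$. So the lines of $H$ through $x$ correspond bijectively to the blocks through $x$.

Let $C,C'$ be opposite blocks, and let distinct points $p,q\in C$ have projections $p',q'$ on $C'$. Then $pq$ and $p'q'$ are opposite lines of $\xi(p,q')$, so $[C,C']$ maps one onto the other. If $\Delta$ is a grid, this makes $\Gamma$ the direct product of two intersecting blocks. If $\Delta$ is thick, we have (LS1) and (LS3). By (PPS1) some line is not a block, and hence by (LS3) no line is.
\end{proof}

\section{Quadrangles with a linear structure}\label{linear}

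In this section $\Delta$ is a thick generalized quadrangle. We aim to show that (Ipr) forces $\Delta$ to be Moufang.

If a block $A$ meets a block $X$ in a single point, we call that point the \emph{foot} of $A$ on $X$. A \emph{tripod} $(X;A,B,C)$ consists of a block $X$ and three blocks $A,B,C$ with distinct feet $a,b,c$ on $X$. Its \emph{projectivity} is $\kappa=[A,B,C,A]$, which fixes $a$. For $p\in A\setminus\{a\}$ we put
\[
q=p^{[A,B]},\qquad r=q^{[B,C]},
\]
so that $p^\kappa$ is the projection of $r$ onto $A$. As there are no triangles, $\kappa$ fixes $p$ if and only if some block through $p$ meets both $B$ and $C$.

\begin{lemma}\label{tripod}
\begin{itemize}\addtolength{\itemsep}{-0.4\baselineskip}
\item[$(i)$] Let $(X;A,B,C)$ be a tripod and let $p\in A$ with $p^\kappa\neq p$. Then $(a,b,c)$ is mapped onto $(a,p,p^\kappa)$ by some projectivity, and onto $(p,p^\kappa,a)$ by another.
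\item[$(ii)$] For any three distinct points $a,p,p^*$ of a block $A$ there is a tripod $(X;A,B,C)$ with $X\cap A=\{a\}$ and $p^\kappa=p^*$.
\end{itemize}
\end{lemma}

\begin{proof}
For $(i)$, let $Y$ be the block through $p$ and $q$, and let $Z$ be the block through $q$ and $r$. Both are opposite $X$. Since $p^\kappa\ne p$, the block $Y$ is opposite $C$ and the block $Z$ is opposite $A$. Now $[X,Z,A]$ maps $(a,b,c)$ onto $(a,p,p^\kappa)$, and $[X,Y,C,A]$ maps $(a,b,c)$ onto $(p,p^\kappa,a)$.

For $(ii)$, choose a block $X\neq A$ through $a$ and a block $B$ with foot $b\neq a$ on $X$. Put $q=p^{[A,B]}$. Choose a block $Z\neq B$ through $q$ that does not contain $p$. It is opposite both $A$ and $X$. Put $r=(p^*)^{[A,Z]}$ and $c=r^{[Z,X]}$. Since $[A,Z,X]$ maps $(a,p,p^*)$ onto $(a,b,c)$, the points $a,b,c$ are distinct. Let $C$ be the block through $r$ and $c$. Then $[A,B,C,A]$ takes $p$ via $q$ and $r$ to $p^*$.
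\end{proof}

\begin{lemma}\label{ipr}
The quadrangle $\Delta$ satisfies {\rm(Ipr)} if and only if it admits a linear structure.
\end{lemma}

\begin{proof}
Given a linear structure, the lines through a point $a$ of a block $A$ partition $A\setminus\{a\}$ non-trivially, and this partition is invariant under the stabilizer of $a$.

Conversely, assume (Ipr) and transport a system of imprimitivity by projectivities. For every block $A$ and every $a\in A$ we obtain an equivalence relation $\sim_a$ on $A\setminus\{a\}$. It has at least two classes, each with at least two points, and all projectivities respect these relations. For $p\in A\setminus\{a\}$, define $ap$ to be the class of $p$ under $\sim_a$ together with $a$.

By Lemma~\ref{tripod}, any triple $(a,p,p^*)$ of distinct points of $A$ is mapped onto $(p,p^*,a)$ by a projectivity. So $p\sim_a p^*$ implies $p^*\sim_p a$. This gives $ap\subseteq pa$, and hence $ap=pa$. By definition we also have $ap=ap^*$ for every $p^*\in ap\setminus\{a\}$. These two rules show that $ap$ is determined by any two of its points. So (LS1) holds, and (LS2) and (LS3) are clear.
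\end{proof}

For the rest of the section we fix a linear structure on $\Delta$. A \emph{translation} of a block $A$ with \emph{center} $a\in A$ is an automorphism of the linear space $A$ that fixes $a$ and every line through $a$. These form a group $T(A,a)$. A projectivity mapping $A$ to $B$ and $a$ to $b$ carries $T(A,a)$ to $T(B,b)$. We call a translation \emph{free} if its center is its only fixed point.

\begin{lemma}\label{aligned}
\begin{itemize}\addtolength{\itemsep}{-0.4\baselineskip}
\item[$(i)$] If the feet of a tripod $(X;A,B,C)$ are aligned, then $\kappa\in T(A,a)$.
\item[$(ii)$] If moreover $\kappa$ is not free, then $\kappa=1$, so every transversal of $A$ and $B$ meets $C$.
\item[$(iii)$] For distinct aligned points $a,p,p^*$ there is a free translation with center $a$ mapping $p$ to $p^*$.
\end{itemize}
\end{lemma}

\begin{proof}
By (LS3), $\kappa$ is an automorphism of the linear space $A$. By Lemma~\ref{tripod}$(i)$, every point $p$ moved by $\kappa$ is aligned with $a$ and $p^\kappa$. This proves $(i)$.

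Suppose $\kappa$ fixes $p\neq a$. Then a block $Y$ through $p$ meets $B$ and $C$. Applying $[X,Y]$, we see that the tripod $(Y;A,B,C)$ has aligned feet. So $\kappa$ is also a translation with center $p$, and hence it fixes every point outside $ap$. Every point of $ap$ lies on a line having two points outside $ap$, so it is fixed as well. This proves $(ii)$.

For $(iii)$, take the tripod of Lemma~\ref{tripod}$(ii)$. Its feet are aligned by Lemma~\ref{tripod}$(i)$, and $\kappa\ne1$. Now apply $(i)$ and $(ii)$.
\end{proof}

The next lemma is the key step. It fails in a projective space, where every translation has an axis.

\begin{lemma}\label{cone}
Let $a,z$ be distinct points of a block $A$.
\begin{itemize}\addtolength{\itemsep}{-0.4\baselineskip}
\item[$(i)$] Let $K,K'$ be lines of $A$ through $z$ but not through $a$. If $K$ and $K'$ meet the same lines through $a$, then $K=K'$.
\item[$(ii)$] The group $T(A,a)$ acts sharply transitively on $az\setminus\{a\}$.
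\end{itemize}
\end{lemma}

\begin{proof}
Suppose that $K\neq K'$ in $(i)$. The translations with center $z$ fix $K$ and $K'$, and they are transitive on $az\setminus\{z\}$. Hence, for \emph{every} point $j\in az\setminus\{z\}$, the lines $K$ and $K'$ meet the same lines through $j$.

Take $v\in K\setminus\{z\}$. The line $av$ meets $K'$ in a point $w\neq v$. Let $\tau$ be a free translation with center $a$ and $v^\tau=w$. The line $K^\tau$ passes through $j=z^\tau\in az\setminus\{z\}$ and meets $K'$ in $w$. Hence it meets $K$. So there is a point $y\in K$ with $y^\tau\in K$. But then $y$ and $y^\tau$ are distinct points of $K$ aligned with $a$, whereas $a\notin K$. This contradiction proves $(i)$.

For $(ii)$, transitivity follows from Lemma~\ref{aligned}$(iii)$. Let $\tau\in T(A,a)$ fix $z$. By $(i)$, $\tau$ fixes every line through $z$, and hence every point outside $az$. Repeating the argument with one of these points in place of $z$ gives $\tau=1$.
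\end{proof}

\begin{lemma}\label{central}
The projectivity $\kappa$ of any tripod $(X;A,B,C)$ centralizes $T(A,a)$.
\end{lemma}

\begin{proof}
Suppose first that the feet $a,b,c$ are not aligned. Let $1\neq\tau\in T(A,a)$ and $p\in A\setminus\{a\}$. Put $p^*=p^\tau$, so that $p^*\neq p$. Define $q,r$ from $p$, and $q^*,r^*$ from $p^*$, as before. Let $Z$ be the block through $q,r$ and let $Z^*$ be the block through $q^*,r^*$. The points $b,q,q^*$ are aligned, and $C$ meets each of $X,Z,Z^*$. We apply Lemma~\ref{aligned}$(ii)$ to the tripod $(B;X,Z,Z^*)$ and use (LS3). This gives the following.

\begin{itemize}
\item[$(*)$] A block meeting two of $X,Z,Z^*$ meets all three, and it does so in aligned points.
\end{itemize}

If $p^\kappa=p$, then $A$ meets $Z$, and hence also $Z^*$. So $\kappa$ fixes $p^*$, and $p^{\tau\kappa}=p^{\kappa\tau}$.

Assume now that $p^\kappa\neq p$. Then $A$ is opposite $Z$, and by $(*)$ also opposite $Z^*$. The projectivities $[X,Z,A]$ and $[X,Z^*,A]$ fix $a$. They map the line $bc$ onto the lines
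\[
K=p\,p^\kappa\qquad\text{and}\qquad K^*=p^*\,(p^*)^\kappa,
\]
respectively. Since $a\notin bc$, neither line contains $a$.

Let $d\in bc$, and let $D$ be the transversal of $X$ and $Z$ through $d$. By $(*)$ it meets $Z$ and $Z^*$ in points $s$ and $s^*$ aligned with $d$. As $d\neq a$, the block $D$ is opposite $A$. Hence the projections of $s$ and $s^*$ onto $A$ are aligned with $a$. These projections are the images of $d$ in $K$ and $K^*$. Thus $K$ and $K^*$ meet the same lines through $a$.

Consequently $K^\tau$ and $K^*$ meet the same lines through $a$. Both contain $p^*$, so $K^\tau=K^*$ by Lemma~\ref{cone}$(i)$. Taking $d=c$, we see that $(p^*)^\kappa$ lies on the line $a\,p^\kappa$. That line meets $K^\tau$ only in $p^{\kappa\tau}$. Hence again $p^{\tau\kappa}=p^{\kappa\tau}$. This settles the first case.

If $a,b,c$ are aligned, choose a block $D$ whose foot on $X$ lies outside $ab$. Then
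\[
\kappa=[A,B,D,A]\cdot\bigl([A,D]\,[D,B,C,D]\,[D,A]\bigr)\cdot[A,D,C,A],
\]
and each of the three factors centralizes $T(A,a)$ by the first case.
\end{proof}

We can now extend translations to the whole quadrangle. Let $T_X$ be the group of those symmetries about $X$ that induce, on every block $A$ with a foot $a$ on $X$, an element of $T(A,a)$.

\begin{lemma}\label{symmetry}
If $A_0$ has foot $a_0$ on $X$, then $T_X$ induces the full group $T(A_0,a_0)$ on $A_0$.
\end{lemma}

\begin{proof}
Let $\tau\in T(A_0,a_0)$. For a block $B$ with foot different from $a_0$, let $\tau_B$ be the translation obtained from $\tau$ by means of $[A_0,B]$. If $B$ and $C$ are two such blocks with distinct feet, then $[B,C]$ carries $\tau_B$ to $\tau_C$, by Lemma~\ref{central}.

For a block $A$ with foot $a_0$, let $\tau_A$ be obtained from some $\tau_B$ as above by means of $[B,A]$. By Lemma~\ref{central}, two choices of $B$ with distinct feet give the same result. Two choices with the same foot can be compared with a third choice having another foot. So $\tau_A$ is well defined and $\tau_{A_0}=\tau$. Moreover, $[A,B]$ now carries $\tau_A$ to $\tau_B$ whenever $A$ and $B$ have distinct feet.

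Every point outside $X$ lies on exactly one block meeting $X$. So there is a permutation $\theta$ of $\cP$ that fixes $X$ pointwise and acts as $\tau_A$ on every block $A$ with a foot on $X$. Two points of a block opposite $X$ lie on blocks $A,B$ with distinct feet and correspond under $[A,B]$. The same then holds for their images under $\theta$. Hence $\theta$ preserves collinearity, and likewise so does $\theta^{-1}$. Thus $\theta$ is a collineation, and it belongs to $T_X$.
\end{proof}

Call a set $H$ of points \emph{closed} if it has the following two properties. Every block that meets $H$ meets it in a line. The projection of a point of $H$ onto any such block lies in $H$. A closed set contains all common neighbors of any two of its non-collinear points.

\begin{lemma}\label{closed}
Any two non-collinear points $i,j$ lie in a closed set.
\end{lemma}

\begin{proof}
Let $p$ be a common neighbor of $i$ and $j$. Let $X$ be the block containing the line $L=pi$, and let $\cA$ be the set of blocks with a foot on $X$ that lies in $L$. By Lemma~\ref{aligned}$(i)$, the projectivity of a tripod formed by $X$ and three members of $\cA$ fixes all lines through the foot. As $|L|\geq3$, the first two paragraphs of the previous proof apply with the line $pj$ in place of $\tau$. We obtain in every $A\in\cA$ a line $K_A$ through its foot. One of these lines is $pj$, and $[A,B]$ maps $K_A$ onto $K_B$ whenever the feet differ.

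Let $H$ be the union of the lines $K_A$. Then $H\cap X=L$ and $H\cap A=K_A$ for $A\in\cA$, while blocks with a foot outside $L$ miss $H$. Let $Y$ be a block opposite $X$ that contains a point $y\in K_A$. Every other point of the line $L^{[X,Y]}$ is the projection of $y$ onto some $B\in\cA$ with a different foot, and so lies in $H$. Hence $H\cap Y=L^{[X,Y]}$ is a line.

Now let $y\in K_A$ be arbitrary. Its projections onto $X$ and onto the members of $\cA$ lie in $H$ by construction. Let $Y$ be opposite $X$ and meet $H$. If $Y$ meets $A$, then the projection of $y$ onto $Y$ is the point $A\cap Y$, which lies in $L^{[X,Y]}$. Otherwise, at least two points of $H\cap Y$ lie on members of $\cA$ opposite $A$, and therefore project into $K_A$. So $[Y,A]$ maps $H\cap Y$ onto $K_A$, and again the projection of $y$ onto $Y$ lies in $H$.
\end{proof}

We are ready for the main result.

\begin{theorem}\label{main}
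Let $\Delta$ be a thick generalized quadrangle. If the group of projectivities of a block is not doubly primitive, then $\Delta$ is a Moufang quadrangle.
\end{theorem}

\begin{proof}
By Lemma~\ref{ipr}, $\Delta$ has a linear structure. Let $X,W$ be distinct blocks through a point $p$. Let $i\in X\setminus\{p\}$ and $j\in W\setminus\{p\}$, and let $z,z'\ne p$ be common neighbors of $i$ and $j$. By Theorem~\ref{half}, it suffices to find an element of $U(X,p,W)$ mapping $z$ to $z'$.

Let $E$ be the group generated by the groups $T_V$, where $V$ runs through the blocks containing $p$. It fixes each block $V$ through $p$ and acts on it as a subgroup of $T(V,p)$. An element of $E$ mapping $z$ to $z'$ fixes $i$ and $j$. By Lemma~\ref{cone}$(ii)$ it then fixes $X$ and $W$ pointwise, so it lies in $U(X,p,W)$. It remains to show that $z$ and $z'$ are in the same $E$-orbit.

Let $H$ be a closed set containing $i$ and $j$. It contains $p,z,z'$. Let $H_p$ be the set of points of $H$ not collinear with $p$, so that $z,z'\in H_p$. Two distinct collinear points $y,y'\in H_p$ are in the same $E$-orbit. Indeed, the projection $u$ of $p$ onto the block through $y$ and $y'$ lies in $H$, so $u,y,y'$ are aligned. If $V$ is the block through $p$ and $u$, then some element of $T_V$ maps $y$ to $y'$, by Lemmas~\ref{cone} and~\ref{symmetry}.

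We finish by joining $z$ to $z'$ within $H_p$. Choose a third block $V$ through $p$, and let $u,u'$ be the projections of $z,z'$ onto $V$. The block through $i$ and $z$ is opposite $V$. So, after replacing $z$ by another point of $iz\setminus\{i\}$ if necessary, we may assume that $u\neq u'$. Let $y$ be the projection of $z'$ onto the block through $z$ and $u$. Then $y\in H$ and $y\neq u$, so $y\in H_p$. The point $y$ is collinear with or equal to each of $z$ and $z'$, and we are done.
\end{proof}

In \cite[Theorem~3.7]{SVM}, non-closing O'Nan configurations are used to show that the blocks are not projective spaces. The disjoint lines $K$ and $K^\tau$ in the proof of Lemma~\ref{cone} are a form of the same phenomenon, which here becomes the source of the collineations. That lemma is also close in spirit to O'Nan's work \cite{ONan} on normal subgroups of point stabilizers in finite doubly transitive groups. Extending a map from one block to a collineation by means of perspectivities, as in Lemma~\ref{symmetry}, is a standard technique; compare \cite{Ronan,StVM}.

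\section{Classification of imbrex geometries}\label{class}

\subsection{Symmetry systems}

Let $\Delta$ be a thick generalized quadrangle. A \emph{symmetry system} of $\Delta$ is a family $\cT=(T_X)_{X\in\cB}$ of subgroups $T_X\leq S_X$ with the following properties.

\begin{itemize}\addtolength{\itemsep}{-0.4\baselineskip}
\item[(S1)] For opposite blocks $X,Y$ we have $\{X\}\cup Y^{T_X}=\{Y\}\cup X^{T_Y}$.
\item[(S2)] If a block $A$ has foot $a$ on $X$, then $T_X$ is neither trivial nor transitive on $A\setminus\{a\}$.
\end{itemize}

Condition (S1) is modeled on the rank one condition for Timmesfeld's abstract root subgroups \cite{Timm}. Let $\Gamma(\Delta,\cT)$ be the geometry on the points of $\Delta$ whose lines are the sets $\{a\}\cup b^{T_X}$, where $a\in X$ and where $b\notin X$ is collinear with $a$.

\begin{lemma}\label{system}
The lines of $\Gamma(\Delta,\cT)$ form a linear structure on $\Delta$, and every linear structure arises in this way.
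\end{lemma}

\begin{proof}
Let $R(X,Y)$ denote the set in (S1). It is contained in $\langle X,Y\rangle$. It is symmetric in $X$ and $Y$, and it does not change when $Y$ is replaced by a member other than $X$. So it is determined by any two of its members.

If a transversal $C$ meets $X$ and $Y$ in $a$ and $b$, then the members of $R(X,Y)$ meet $C$ in the set
\[
\{a\}\cup b^{T_X}=\{b\}\cup a^{T_Y}.
\]
The left side does not depend on $Y$ and the right side does not depend on $X$. So this set depends only on $a$ and $b$, which gives (LS1). Axiom (LS2) follows from (S2). For (LS3), given a block $C'$ opposite $C$, choose $X$ and $Y$ to be the transversals of $C$ and $C'$ through $a$ and $b$.

Conversely, given a linear structure, take the groups $T_X$ of Section~\ref{linear}. By Lemmas~\ref{cone} and~\ref{symmetry}, the sets $\{a\}\cup b^{T_X}$ are the given lines, so (S2) holds. Both sides of (S1) consist of those members of $\langle X,Y\rangle$ that meet $C$ in a point of $ab$.
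\end{proof}

\begin{lemma}\label{converse}
If $\cL$ is a linear structure on $\Delta$, then $(\cP,\cL)$ is an imbrex geometry of symplectic rank $2$ with thick symps. Its maximal singular subspaces are the blocks.
\end{lemma}

\begin{proof}
Collinearity in $(\cP,\cL)$ and in $\Delta$ is the same relation. This gives the last assertion and, since lines are proper subsets of blocks, also (PPS1).

Let $i,j$ be non-collinear and let $H$ be a closed set containing them. With the lines it contains, $H$ is a thick generalized quadrangle and a convex subspace. Let $S\subseteq H$ be a convex subspace containing $i$ and $j$. It contains an ordinary quadrangle, so every $x\in S$ is non-collinear with some point of $S$. By convexity, $S$ then contains all lines of $H$ through $x$. As $H$ is connected, $S=H$. So $H=\xi(i,j)$, and (PPS2) holds.

Let $x$ be collinear with no point of a line $L$, and let $z$ be its projection onto the block containing $L$. For distinct $y_1,y_2\in L$, both $\xi(x,y_1)$ and $\xi(x,y_2)$ contain the line $xz$. They are distinct, since $z,y_1,y_2$ are not aligned. Hence they intersect in exactly this line, which proves (Imb).
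\end{proof}

Lemmas~\ref{blocks}, \ref{ipr}, \ref{system} and~\ref{converse}, together with Theorem~\ref{main}, give the following.

\begin{theorem}\label{ranktwo}
The imbrex geometries of symplectic rank $2$ with thick symps are precisely the geometries $\Gamma(\Delta,\cT)$, where $\Delta$ is a Moufang quadrangle and $\cT$ is a symmetry system of $\Delta$.
\end{theorem}

\subsection{Examples}

The natural choice for $T_X$ is the full group $S_X$.

\begin{lemma}\label{span}
In a Moufang quadrangle, $\langle X,Y\rangle=\{X\}\cup Y^{S_X}$ for all opposite blocks $X,Y$.
\end{lemma}

\begin{proof}
Let $Y'\in\langle X,Y\rangle\setminus\{X\}$, and let $A,B$ be two transversals of $X$ and $Y$, with feet $a,b$ on $X$. Some $g\in U(a,X,b)$ maps $Y\cap A$ to $Y'\cap A$, and hence maps $Y$ to $Y'$. We show that $g\in S_X$.

Let $c\in X\setminus\{a\}$, and let $C$ be the transversal of $X$ and $Y$ through $c$. It meets $Y'$, so it is fixed by $g$. For $h\in U(X,a,A)$, the commutator of $g$ and $h$ lies in $U(a,X,b)$ and fixes $A$ pointwise, so it is trivial. Hence $g$ fixes every block $C^h$. These are all the blocks through $c$ other than $X$.
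\end{proof}

So in a Moufang quadrangle the groups $S_X$ satisfy (S1). They form a symmetry system exactly when the spans have more than two members and are not regular, and the lines are then the traces. Up to duality, this happens in all the quadrangles called \emph{wide} in \cite[Chapter~21]{TW}. These include the exceptional ones of types $\mathsf{E_6},\mathsf{E_7},\mathsf{E_8},\mathsf{F_4}$, and we recover the examples of \cite{SVM}.

In characteristic 2 the groups $T_X$ may be smaller. Let $\K$ be an imperfect field of characteristic 2, and let $\Delta$ be the dual of the symplectic quadrangle over $\K$, with alternating form $f$. Its blocks are the 1-spaces $\langle v\rangle$ of $\K^4$. Let $T_{\langle v\rangle}$ consist of the transvections
\[
x\mapsto x+\lambda^2f(x,v)v,\qquad \lambda\in\K .
\]
This group does not depend on the choice of $v$. If $c=f(w,v)\neq0$ and $\lambda\neq0$, then $\langle v+\lambda^2cw\rangle=\langle w+(\lambda c)^{-2}cv\rangle$, which gives (S1). Condition (S2) holds because not every element of $\K$ is a square. We obtain an imbrex geometry in a quadrangle all of whose spans are regular.

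\subsection{The classification}

Outside characteristic 2 no such refinement occurs.

\begin{cor}\label{odd}
Let $\cT$ be a symmetry system of a Moufang quadrangle $\Delta$ whose defining skew field has characteristic different from $2$. Then $T_X=S_X$ for all $X$, and $\Delta$ is of pseudo-quadratic form type or of type $\mathsf{E_6}$, $\mathsf{E_7}$ or $\mathsf{E_8}$.
\end{cor}

\begin{proof}
By \cite[Chapter~17]{TW}, $\Delta$ is of one of the listed types, or of quadratic form type, or of involutory type. In each case the relations of \cite[Chapters~16, 32 and~33]{TW} identify the non-trivial group $S_X$ with an additive group $J$. Here $J$ is either the defining field or the set of fixed elements of an involution of the defining skew field. Moreover, for every non-zero $x\in J$, some product of symmetries fixes $X$ and acts on $J$ as $t\mapsto xtx$.

A symmetry about a block $Y$ maps each block opposite $Y$ onto its image by a perspectivity or by the identity. It also carries perspectivities to perspectivities, so by (LS3) it preserves the linear structure. Since $S_X$ is semiregular, $T_X$ is determined within $S_X$ by its orbits, that is, by the lines. Hence $T_X$ is invariant under the maps $t\mapsto xtx$. For $0\ne t\in T_X$ and any $y\in J$ we get
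\[
2y=(t^{-1}+y)\,t\,(t^{-1}+y)-t^{-1}\,t\,t^{-1}-y\,t\,y\in T_X .
\]
So $T_X=S_X$. In the quadratic form and involutory types the spans are then regular, contrary to (S2).
\end{proof}

In an imbrex geometry with finite chains of singular subspaces all symps have the same rank, and the case of rank at least 3 is \cite[Corollary~4.2]{SVM}. With Lemma~\ref{blocks} and Theorem~\ref{ranktwo} we obtain the full list.

\begin{cor}\label{all}
An imbrex geometry of symplectic rank $r$ in which all chains of singular subspaces are finite is one of the following.
\begin{itemize}\addtolength{\itemsep}{-0.4\baselineskip}
\item[$(r=2)$] A direct product of two linear spaces, or a geometry $\Gamma(\Delta,\cT)$ with $\Delta$ Moufang.
\item[$(r=3)$] A line Grassmannian $\mathsf{A}_{n,2}$, $n\geq4$, over a skew field.
\item[$(r=4)$] A half-spin geometry $\mathsf{D}_{5,5}$ over a field.
\item[$(r=5)$] A geometry $\mathsf{E}_{6,1}$ over a field.
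\end{itemize}
\end{cor}

\section{Quadrangles with Property (H)}\label{application}

\subsection{Definition of Property (H)}

We now consider a condition on a thick generalized quadrangle that involves nothing but incidence.

\begin{itemize}
\item[(H)] \em If opposite blocks $X,Y$ meet a block $C$ in the points $a,b$, then the trace of $\langle X,Y\rangle$ on $C$ depends only on $a$ and $b$.
\end{itemize}

This is the dual of Property (H) of \cite{FGQ}, required for every block. There it is phrased as follows: for blocks $X,Y,Z$ with distinct feet on $C$, the relation ``$Z$ meets a member of $\langle X,Y\rangle$'' is symmetric in $X,Y,Z$. The two versions agree because this relation depends on $Z$ only through its foot. By a theorem of J.~A.~Thas \cite[5.6.2]{FGQ}, in a finite thick quadrangle satisfying (H) either all spans have two members, or all spans are regular, or the quadrangle is the dual of $H(4,q^2)$.

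\subsection{Characterization of Moufang quadrangles}

The following theorem removes the finiteness assumption from that result.

\begin{theorem}\label{propertyH}
Every Moufang quadrangle satisfies {\rm(H)}. Conversely, if a thick generalized quadrangle satisfies {\rm(H)}, then either all spans have two members, or all spans are regular, or the quadrangle is Moufang.
\end{theorem}

\begin{proof}
In a Moufang quadrangle, by Lemma~\ref{span}, the trace of $\langle X,Y\rangle$ on $C$ equals both $\{a\}\cup b^{S_X}$ and $\{b\}\cup a^{S_Y}$. So it depends neither on $Y$ nor on $X$.

Conversely, assume (H). A span is determined by any two of its members, so the traces satisfy (LS1). They satisfy (LS3), because $[C,C']$ maps the trace on $C$ of the span of two transversals of $C$ and $C'$ onto its trace on $C'$. By double transitivity, any two traces are related by a projectivity. So unless one of the first two cases occurs, the traces satisfy (LS2). Then Lemma~\ref{ipr} and Theorem~\ref{main} apply.
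\end{proof}

Up to duality, every Moufang quadrangle has non-trivial symmetries about its blocks \cite[Chapter~21]{TW}, and hence has spans with more than two members. This yields a characterization which covers the exceptional quadrangles.

\begin{cor}\label{wide}
Let $\Delta$ be a thick generalized quadrangle such that both $\Delta$ and its dual have a non-regular span. Then $\Delta$ is Moufang if and only if, up to duality, it satisfies {\rm(H)} and has a span with more than two members.
\end{cor}

\subsection{The regular case}

If all spans are regular, then (H) holds trivially and the traces give no linear structure, so our method gives no information. We do not know whether an infinite thick generalized quadrangle with all spans regular must be Moufang; see \cite{StVM} for results under additional axioms. In view of Theorem~\ref{propertyH}, this is the only question left in characterizing all infinite Moufang quadrangles, up to duality, by (H) and the existence of a span with more than two members.

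\end{document}
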